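\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Explicit Linear Bounds on the Perimeter in Diffusion Limited Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total perimeter of a square-lattice diffusion limited
aggregation (DLA) cluster of $n$ particles, holes included, is almost surely at
least $n-o(n)$. The largest possible value is $2n+2$, and the best previous
lower bound was about $0.008\,n$. It follows that asymptotically at least half
of the particles attach by a single contact. The proof rests on an exact sum
rule for the harmonic measure, which shows that the expected change of the
perimeter is nonnegative for every cluster in every dimension. On
$\mathbb Z^d$ we show that the perimeter per particle is asymptotically at least
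$2(d-1)/3$, and also at least $2d-8(2d)^{3/4}$. The last bound is sharp to
leading order as $d\to\infty$.
\end{abstract}

\maketitle

Diffusion limited aggregation (DLA), introduced by Witten and Sander \cite{WS},
is the basic stochastic model of Laplacian growth. On the lattice $\mathbb Z^d$,
$d\ge2$, one starts from the cluster $A_1=\{0\}$. Given $A_n$, a simple random
walker comes from infinity and stops at the first site adjacent to $A_n$ (for
$d\ge3$ it is conditioned to reach such a site). Adding this site gives
$A_{n+1}$. The law of the new site is the harmonic measure, which depends on the
shape of the whole cluster. For this reason few properties of the model have
been proved, the best known being Kesten's bound on the length of the arms
\cite{K}.

Saberi \cite{S} found numerically that several surface quantities of planar DLA
are proportional to $n$. For the length of the outer hull he measured
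$l_n/n=1.791(2)$, and he inferred that about $90\%$ or more of the particles
attach by a single contact. His derivation of the linear law assumes that the
mean increment of $l_n$ does not depend on $n$. On the rigorous side,
Eberz-Wagner \cite{EW} showed that the number of holes tends to infinity.
Recently Dembo and Junge \cite{DJ} proved a linear law for the
\emph{total perimeter} $P_n=P(A_n)$, where $P(A)$ is the number of lattice bonds
with exactly one end in $A$. This counts the hull together with the boundaries
of the holes. They showed that $\liminf P_n/n\ge b_d>0$ almost surely. Their
proof gives a constant $b_d$ that stays bounded as $d$ grows. With the known
values of the planar potential kernel it gives $b_2=(2-6/\pi)^2\approx0.008$.
The only evident restriction in the other direction comes from connectedness,
\be\label{upper}
P_n\le 2(d-1)n+2 .
\ee

In this letter we close most of this gap, by a different method. Put
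\[
\gamma_2=1,\qquad \gamma_d=\tfrac23(d-1)\quad(d\ge3).
\]
We prove that $P_n$ is a submartingale, and that for all $n\ge1$ and $t>0$
\be\label{main}
\Pr\big(P_n\le\gamma_d\,n-t\big)\le\exp\Big(-\frac{t^2}{18d^2n}\Big).
\ee
Taking $t=n^{2/3}$ and using the Borel--Cantelli lemma gives
$\liminf P_n/n\ge\gamma_d$ almost surely. This is within a factor of two of
(\ref{upper}) in the plane, and within a factor of three in every dimension. We
also prove that almost surely
\be\label{high}
\liminf_{n\to\infty}\frac{P_n}{n}\ge 2d-8(2d)^{3/4},
\ee
which matches (\ref{upper}) to leading order for large $d$. As consequences, we
obtain explicit bounds on the frequency of single contacts and on how far the
cluster is from any compact shape.

We begin with the geometry of one attachment. Fix a cluster $A$. A vacant site
is a \emph{perimeter site} if it has a neighbor in $A$, and is \emph{free}
otherwise. Let $B$ be the set of perimeter sites. For $x\in B$, let $k(x)$,
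$b(x)$ and $m(x)$ be the numbers of its occupied, perimeter and free neighbors,
so that $k+b+m=2d$. The $k(x)$ bonds from $x$ to $A$ are its \emph{contacts}.

A \emph{channel} is a pair $(y,x)$ of neighbors with $y$ free and $x\in B$. Let
$c(y)$ be the number of channels starting at $y$. Every channel satisfies
\be\label{kc}
k(x)\le c(y).
\ee
Indeed, at most one contact of $x$ is collinear with the channel. Each other
occupied neighbor $x+s$ makes $y+s$ a perimeter neighbor of $y$ different
from $x$.

Let $\omega(x)$ be the probability that the next particle sticks at $x$, so that
$\omega=0$ off $B$. We write $\av{f}=\sum_x\omega(x)f(x)$, and $\delta F$ for the
change of a quantity $F$ when $x$ is added. Thus
\be\label{dP}
\delta P=2d-2k(x).
\ee

We use the following standard facts \cite[Secs.~6.5, 6.6]{LL}. Let
$\Delta f(x)=\sum_v[f(x+v)-f(x)]$, where $v$ runs over the $2d$ unit vectors.
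There is a function $\phi\ge0$ that vanishes on $A\cup B$ and satisfies
$\Delta\phi=\omega$ on all of $\mathbb Z^d$. In particular,
\be\label{chan}
\omega(x)=\sum_{y\sim x,\ y\ {\rm free}}\phi(y),\qquad x\in B,
\ee
where $\sim$ denotes adjacency. Up to an additive constant,
$\phi(x)=\sum_z\omega(z)g(x-z)$. Here $4g$ is the potential kernel if $d=2$, and
$-2dg$ is the Green function if $d\ge3$. The asymptotics of these kernels
\cite[Theorems 4.3.1, 4.4.4]{LL} give $|\phi(x+v)-\phi(x)|=O(|x|^{1-d})$ for
fixed $A$.

Our first result is an exact expression for $\av{\delta P}$. For a bond
$e=\{x,x'\}$ define
\[
\psi(e)=\max\{\phi(x),\phi(x')\},
\]
\[
D(e)=\sum_v\big[\psi(e+v)-\psi(e)\big].
\]
Label the ends so that $\phi(x)\ge\phi(x')$, and write $u^+=\max\{u,0\}$. Then
$\psi(e+v)=\phi(x+v)+[\phi(x'+v)-\phi(x+v)]^+$, and therefore
\be\label{D}
D(e)=\omega(x)+\sum_v\big[\phi(x'+v)-\phi(x+v)\big]^+\ge0 .
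\ee

The sum of $D$ over all bonds parallel to a given unit vector $s$ equals one. To
see this, put $u(x)=\phi(x+s)-\phi(x)$. Since
$\max\{p,q\}=\frac12(p+q+|p-q|)$,
\[
D(\{x,x+s\})=\tfrac12\big[\omega(x)+\omega(x+s)+\Delta|u|(x)\big].
\]
Multiply by $\chi_R(x)=\chi(|x|/R)$ and sum over $x$, where $\chi$ is smooth and
nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$
the first two terms give $1$. Summation by parts turns the third into
\[
\tfrac12\sum_x|u(x)|\,\Delta\chi_R(x)=O(R^{d}\,R^{1-d}\,R^{-2})=O(1/R).
\]
Since $D\ge0$, monotone convergence proves the claim. Adding the $d$ directions
gives $\sum_eD(e)=d$.

If both ends of $e$ are in $A$, then $D(e)=0$. If $e$ joins $a\in A$ to
$x\in B$, then $\phi$ vanishes at all neighbors of $a$, and (\ref{D}) gives
$D(e)=\omega(x)$. The bonds that touch $A$ thus contribute exactly $\av{k}$.
Calling a bond \emph{vacant} if neither end is in $A$, we arrive at the sum rule
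\be\label{sum}
\av{k}+\sum_{e\ {\rm vacant}}D(e)=d .
\ee
By (\ref{dP}), this says that
\[
\av{\delta P}=2\sum_{e\ {\rm vacant}}D(e)\ge0
\]
for every cluster. Hence $P_n$ is a submartingale.

The sign in (\ref{D}) is a lattice form of Kato's inequality \cite{Kato}, by
which the modulus of a harmonic function is subharmonic. The sum rule also has a
known continuum relative. For the Hele-Shaw flow run in its stable direction,
the area of the free surface decreases; see Alazard and Bresch \cite{AB}, who
trace this to computations of Antontsev, Meirmanov and Yurinsky.

We need two lower bounds that follow from (\ref{D}). If $x,x'\in B$ are
adjacent, either end may be labeled first, so
\be\label{BB}
D(\{x,x'\})\ge\max\{\omega(x),\omega(x')\}.
\ee
If $y$ is free and $y-s\in B$ for a unit vector $s$, the term $v=s$ gives
\be\label{BF}
D(\{y-s,y\})\ge\big[\phi(y)-\phi(y+s)\big]^+ .
\ee

The sum rule alone does not give a uniformly positive drift, since along a
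diagonal staircase every attachment has $k=d$. However, multiple contacts have
to be prepared by earlier particles. To account for this, let
\[
Q=\sum_{x\in B}\big[k(x)-1\big]\ge0 .
\]
When $x$ is occupied its own term disappears. Each of its $b(x)$ perimeter
neighbors gains a contact, and each new perimeter site has exactly one contact.
Hence $\delta Q=b-k+1$. By (\ref{BB}) and (\ref{sum}),
\[
\av{b}=\sum_{\{x,x'\}\subset B}\big[\omega(x)+\omega(x')\big]\le2\big(d-\av{k}\big),
\]
where the sum runs over bonds inside $B$. Thus $\av{\delta Q}\le2d+1-3\av{k}$.
Combining this with (\ref{dP}) cancels $\av{k}$ and leaves
\be\label{driftd}
\big\langle\delta\big(P-\tfrac23Q\big)\big\rangle\ge\tfrac23(d-1).
\ee
The increment here equals $2d-\frac23-\frac43k-\frac23b$, which lies in
$[-2d,2d]$.

In the plane we can do better, because a site with several contacts is often cut
off before a particle reaches it. Let $d=2$, and let $U\ge0$ be the number of
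channels that end at sites with $k\ge2$. We show that every cluster satisfies
\be\label{key}
\av{\delta U}+\av{4k-5}\le2\sum_{e\ {\rm vacant}}D(e).
\ee

Occupying a site changes $U$ in two ways. First, each of its perimeter neighbors
$x$ with $k(x)=1$ acquires a second contact and adds $m(x)$ to $U$. None of
these $m(x)$ channels is lost at this step, because adjacent sites of the square
lattice have no common neighbor. Second, each free neighbor $y$ of the new
particle becomes a perimeter site with one contact, and all channels starting at
$y$ are lost. A given channel $(y,x)$ is therefore lost with probability
$r(y)=\sum_{z\sim y}\omega(z)$. By (\ref{chan}), every perimeter neighbor of $y$
has $\omega\ge\phi(y)$, so
\be\label{r}
r(y)\ge\omega(x)+\big[c(y)-1\big]\phi(y).
\ee
The left side of (\ref{key}) equals
\be\label{split}
\sum_{k(x)=1}\Big[m(x)\sum_{x'\sim x}\omega(x')-\omega(x)\Big]
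+\sum_{k(x)\ge2}E(x),
\ee
where both outer sums run over $x\in B$, and
\[
E(x)=\big[4k(x)-5\big]\omega(x)-\sum_{y\sim x,\ y\ {\rm free}}r(y).
\]

We first bound $E(x)$. If $\omega(x)=0$, then $E(x)\le0$. Otherwise $m(x)\ge1$,
and there are four cases.

(i) $k=2$, $m=2$. Both channels have $c(y)\ge2$ by (\ref{kc}). Adding (\ref{r})
for the two of them and using (\ref{chan}) gives $\sum r(y)\ge3\omega(x)$. Hence
$E(x)\le0$.

In the other three cases $x$ has a single channel $(y,x)$. Then
$\phi(y)=\omega(x)>0$ and $r(y)\ge c(y)\omega(x)$. Since $\phi$ is harmonic and
positive at $y$, this site has a free neighbor. Thus $k(x)\le c(y)\le3$. Let
$\pm s$ be the unit vectors perpendicular to the channel.

(ii) $k=2$, $m=1$, $c(y)=3$. Here $r(y)\ge3\omega(x)$, so $E(x)\le0$.

(iii) $k=2$, $m=1$, $c(y)=2$. We call such a site \emph{tight}. It has
$E(x)\le\omega(x)$. One of the sites $x\pm s$ is occupied, say $x-s$. Then
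$y-s\in B$, and $c(y)=2$ forces $y+s$ to be free. So $x^*=x+s$ is vacant, and
since $m=1$ it is the unique perimeter neighbor of $x$. By (\ref{chan}),
$\omega(x^*)\ge\phi(y+s)$. Hence (\ref{BF}) gives
$D(\{y-s,y\})\ge[\omega(x)-\omega(x^*)]^+$, and
\[
E(x)\le\min\{\omega(x),\omega(x^*)\}+D(\{y-s,y\}).
\]

(iv) $k=3$, $m=1$. Both sites $x\pm s$ are occupied, so $y\pm s\in B$ and
$c(y)=3$. Hence $E(x)\le7\omega(x)-3\omega(x)=4\omega(x)$. By (\ref{BF}), each
of the two bonds $\{y\pm s,y\}$ has $D\ge\phi(y)=\omega(x)$. Thus
\[
E(x)\le2D(\{y-s,y\})+2D(\{y+s,y\}).
\]

The bonds used in (iii) and (iv) join a free site $y$ to $B$. No such bond is
used by two different sites $x$, because in both cases $x$ is the only perimeter
neighbor of $y$ in the directions perpendicular to the bond. The terms
containing $D$ therefore add up to at most $2\sum D(e)$, summed over the bonds
between $B$ and the free sites.

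We assign the remaining terms of (\ref{split}) to the bonds inside $B$. For
adjacent sites $x,x'\in B$, define $T(x,x')$ to be
\[
\begin{cases}
m(x)\,\omega(x') & \text{if } k(x)=1,\ m(x)\le1,\\
2\omega(x')-\omega(x) & \text{if } k(x)=1,\ m(x)=2,\\
\min\{\omega(x),\omega(x')\} & \text{if $x$ is tight},\\
0 & \text{otherwise.}
\end{cases}
\]
A site with $k=1$ and $m=2$ has exactly one perimeter neighbor, so its term
$-\omega(x)$ is used once. A site with $k=1$ and $m=3$ has none. The unused
terms $-\omega(x)$ are nonpositive and may be dropped. What remains of
(\ref{split}) is then at most the sum of $T(x,x')+T(x',x)$ over the bonds inside
$B$.

Except in the second line of the definition, $T(x,x')\le\omega(x')$. If neither
end of the bond falls under that line, or if both do, then
\[
T(x,x')+T(x',x)\le\omega(x)+\omega(x').
\]
If only $x$ does, then
\[
T(x,x')+T(x',x)\le2\omega(x')-\omega(x)+\omega(x)=2\omega(x').
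\]
By (\ref{BB}), the sum is at most $2D(\{x,x'\})$ in every case. The other vacant
bonds have $D\ge0$, so (\ref{key}) is proved.

By the sum rule, the right side of (\ref{key}) equals $4-2\av{k}$. Hence
$\av{\delta U}\le9-6\av{k}$. Once more $\av{k}$ cancels against (\ref{dP}), and
we obtain
\be\label{drift2}
\big\langle\delta\big(P-\tfrac13U\big)\big\rangle\ge1 .
\ee
A site with $\omega>0$ has $1\le k\le3$, $b\le2$ and $m\le3$. Occupying it gives
$|\delta P|\le2$ and $-12\le\delta U\le4$, so the increment in (\ref{drift2})
lies in $[-6,6]$.

We can now prove (\ref{main}). Let $Z_n$ be the value for $A_n$ of
$P-\frac13U$ if $d=2$, and of $P-\frac23Q$ if $d\ge3$. Then $P_n\ge Z_n$ and
$Z_1=2d\ge\gamma_d$. By (\ref{driftd}) and (\ref{drift2}), each increment of
$Z_n$ has conditional mean at least $\gamma_d$. It follows that
\[
P_n\ge\gamma_d\,n+M_n,
\]
where $M_n$ is the martingale obtained by summing the centered increments. The
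increments of $Z_n$ lie in $[-3d,3d]$. The Azuma--Hoeffding inequality \cite{H}
therefore gives $\Pr(M_n\le-t)\le\exp[-2t^2/((6d)^2n)]$, which is (\ref{main}).

The bound controls the attachment statistics considered in \cite{S}. In the
plane, let $N_j$ be the number of particles of $A_n$ that attached with $j$
contacts. By (\ref{dP}), $P_n=4+2N_1-2N_3$. Hence almost surely
\be\label{single}
\liminf_{n\to\infty}\frac{N_1-N_3}{n}\ge\frac12 .
\ee
In particular, asymptotically at least half of all particles attach by a single
contact. The number of independent loops of the planar cluster equals
$n+1-P_n/2$, so it is at most $n/2+o(n)$.

The bound also makes the shape exclusion of Dembo and Junge
\cite[Corollary 1.2]{DJ} quantitative. Let $S_n$ be any finite sets with
$|S_n|=n+o(n)$ and $P(S_n)=o(n)$, possibly chosen after the cluster has been
grown. Put $\sigma=|A_n\setminus S_n|$, so that
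$|S_n\setminus A_n|=\sigma+o(n)$. Among the perimeter bonds of $A_n$, only
$o(n)$ have exactly one end in $S_n$, and at most $2d\sigma+o(n)$ have both ends
there. The rest are perimeter bonds of the components of $A_n\setminus S_n$.
Since $A_n$ is connected, there are at most $P(S_n)+1$ such components. Applying
(\ref{upper}) to each bounds their contribution by $2(d-1)\sigma+o(n)$. Thus
$P_n\le(4d-2)\sigma+o(n)$, and almost surely
\be\label{shape}
\liminf_{n\to\infty}\frac{|A_n\setminus S_n|}{n}\ge\frac{\gamma_d}{4d-2}.
\ee
In the plane the right side is $1/6$.

We turn to (\ref{high}), whose proof uses only (\ref{kc})--(\ref{chan}). By
(\ref{chan}), a growth step can be generated in two stages. First choose a free
site $Y$, with $\Pr(Y=y)=c(y)\phi(y)$. Then choose the new particle $X$
uniformly among the $c(Y)$ perimeter neighbors of $Y$. Set
\[
q=2d,\qquad H=q^{3/4},\qquad J=q^{1/2}.
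\]

Number the contacts of each perimeter site $1,2,\dots$ in the order in which
they were created. Let each free site $y$ keep a \emph{list} of all contacts of
its perimeter neighbors, also in order of creation, with ties broken by a fixed
rule. While $y$ is free none of its neighbors is occupied, so its list only
grows at the end. The list is \emph{closed} when $y$ ceases to be free. Up to
time $n$ at most $qn$ contacts are created, and each enters at most $q$ lists.
The total length of all lists is therefore at most $q^2n$.

Say that a contact with number $i>H$ is \emph{late} for $y$ if it appears in the
list of $y$ at a position greater than $iH$. Let its \emph{weight} be the number
of currently free sites for which it is late. A contact enters all its lists
when it is created, so its weight never increases. At each step we divide the
$k(X)$ contacts of $X$ into four classes, using the state just before the step.

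(a) Contacts with number at most $H$. These total at most $Hn$ over all steps.

(b) Contacts with number $i>H$ that are not late for $Y$. By (\ref{kc}), every
contact in the list of $Y$ has $i\le c(Y)$. The contacts of this kind thus lie
among the first $c(Y)H$ entries of the list. Given the past and $Y$, each entry
belongs to $X$ with probability $1/c(Y)$. The conditional mean size of this
class is therefore at most $H$.

(c) Contacts that are late for $Y$ and have weight at most $J$. Let $V$ be the
number of such contacts in the whole list of $Y$. If $V>0$, then $c(Y)>H$ by
(\ref{kc}). The conditional mean size of the class is thus at most $V/H$. Since
$Y$ ceases to be free, each of these $V$ contacts loses at least one unit of
weight. A given contact is therefore counted in $V$ at most $J$ times. The
conditional means add up to at most $qnJ/H$.

(d) Contacts that are late for $Y$ and have weight greater than $J$. If the
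class is not empty, let $i$ be the largest number in it, so that it has at most
$i$ members. Contact $i$ is late for more than $J$ free neighbors of $X$. Each
of these has a list longer than $iH$, and all of these lists are closed at this
step. The size of the class is thus at most the total length of the lists closed
at this step, divided by $JH$. A list is closed only once, so these classes
total at most $q^2n/(JH)$.

In (b) and (c), the sizes minus their conditional means are martingale
differences bounded by $q$. By the Azuma--Hoeffding inequality and the
Borel--Cantelli lemma, their sums are $o(n)$ almost surely. Writing
$k_2,\dots,k_n$ for the numbers of contacts of the successive particles, we
conclude that
\[
\limsup_{n\to\infty}\frac1n\sum_{j=2}^nk_j
\le2H+\frac{qJ}{H}+\frac{q^2}{JH}=4q^{3/4}.
\]
Since $P_n=2dn-2\sum_jk_j$ by (\ref{dP}), this proves (\ref{high}).

In conclusion, the sum rule (\ref{sum}) gives the mean increment of the
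perimeter of any cluster as a sum of nonnegative terms. From it we obtained
$n-o(n)\le P_n\le2n+2$ for planar DLA, together with the bound $1/2$ on the
frequency of single contacts. In every dimension the linear constant is now
determined to within a factor of three, and this factor tends to one as
$d\to\infty$. These results concern the total perimeter, holes included. We have
not shown that $P_n/n$ converges, nor that the outer hull or the accessible
perimeter alone grows linearly. The linear growth of the outer boundary, observed
in \cite{S} and conjectured in \cite{DJ}, would follow from a proof that the
holes carry at most a fixed fraction, less than one, of $P_n$.

\begin{thebibliography}{9}

\bibitem{WS} T.~A. Witten and L.~M. Sander,
Phys. Rev. Lett. \textbf{47}, 1400 (1981).

\bibitem{K} H. Kesten, J. Phys. A \textbf{20}, L29 (1987).

\bibitem{S} A.~A. Saberi, \emph{Linear relationship statistics in diffusion
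limited aggregation}, arXiv:0908.3421.

\bibitem{EW} D.~M. Eberz-Wagner, \emph{Discrete growth models},
arXiv:math/9908030.

\bibitem{DJ} A. Dembo and M. Junge, \emph{Diffusion-limited aggregation:
boundary, vacancies, and shape exclusion}, arXiv:2610.37625.

\bibitem{LL} G.~F. Lawler and V. Limic, \emph{Random Walk: A Modern
Introduction} (Cambridge University Press, 2010).

\bibitem{Kato} T. Kato, Israel J. Math. \textbf{13}, 135 (1972).

\bibitem{AB} T. Alazard and D. Bresch, \emph{Functional inequalities and strong
Lyapunov functionals for free surface flows in fluid dynamics},
arXiv:2004.03440.

\bibitem{H} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963);
K. Azuma, T\^ohoku Math. J. \textbf{19}, 357 (1967).

\end{thebibliography}

\end{document}
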